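\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\sq}{\sqsubseteq}

\begin{document}

\title[Eigenvalue 1 in representations of $Sp_{2n}(q)$]{Abelian subgroups and eigenvalue $1$ in representations of $Sp_{2n}(q)$ in the defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20G05, 20G40}
\keywords{Symplectic groups, modular representations, maximal tori, unisingular representations}

\begin{abstract}
For every prime power $q$ we classify the irreducible representations of $Sp_{2n}(q)$ in the defining characteristic in which every abelian subgroup fixes a non-zero vector, and those in which every element has eigenvalue $1$. This extends Zalesski's theorems on $Sp_{2n}(2)$ to all finite fields. The second problem is also solved for $SL_n(q)$ and $Spin_{2n+1}(q)$.
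\end{abstract}

\maketitle

\section{Introduction}

A representation $\rho$ of a group $G$ is \emph{unisingular} if $1$ is an eigenvalue of $\rho(g)$ for all $g\in G$. We are concerned with finite groups of Lie type and their representations in the defining characteristic $p$. Guralnick and Tiep \cite{GT} found the simple groups all of whose representations are unisingular; among them is $PSp_{2n}(p)$ for $p$ odd. Zalesski \cite[Theorems 1.1 and 1.3]{Z20} determined the irreducible representations of $Sp_{2n}(2)$ with a trivial constituent on every abelian subgroup, and also the unisingular ones.

Less is known over larger fields. Cullinan and Zalesski \cite[Theorem 1.10]{CZ} give sufficient conditions for unisingularity when $q$ is even, and \cite{Z17} treats maximal tori of $SL_n(q)$ for the so-called strongly $q$-restricted highest weights. According to the survey \cite{Z25}, a full classification was available only for $GL_n(2)$ and $Sp_{2n}(2)$. Here we obtain one for $Sp_{2n}(q)$, $SL_n(q)$ and $Spin_{2n+1}(q)$, with no restriction on $q$ or on the highest weight.

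Let $F$ be an algebraically closed field of characteristic $p$, let $q=p^f$, $n\geq 2$, $\mathbf G=Sp_{2n}(F)$ and $G=Sp_{2n}(q)$. Let $\om_1,\ldots,\om_n$ be the fundamental weights, $V_\om$ the irreducible $\mathbf G$-module with highest weight $\om$, and $\Om(\om)$ its set of weights. By Steinberg's theorem, the irreducible $FG$-modules are the restrictions of the modules $V_\om$ with $\om$ $q$-restricted, that is,
$$\om=\lam_0+p\lam_1+\cdots+p^{f-1}\lam_{f-1}$$
with $p$-restricted dominant weights $\lam_j$. Throughout, $\om$ denotes such a weight, and the subscript of $\lam_j$ is read modulo $f$.

\begin{defi}\label{rot}
Set $\om^{[j]}=\lam_j+p\lam_{j+1}+\cdots+p^{f-1}\lam_{j+f-1}$. If $p=2$ and the $\om_n$-coefficient of $\lam_j$ is $1$, set also $\hat\om^{[j]}=\om^{[j]}+(q-1)(\lam_j-\om_n)$. These weights, at most $2f$ in number, are the \emph{rotations} of $\om$. We write $\Om^*(\om)$ for the union of the sets $\Om(\nu)$ over the rotations $\nu$ of $\om$.
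\end{defi}

In what follows, ``fixes a vector'' always refers to a non-zero vector. For an abelian group $A$ this is the same as having $1_A$ as a constituent.

\begin{theo}\label{odd}
Let $G=Sp_{2n}(q)$ with $q$ odd. The following are equivalent:

$(1)$ every abelian subgroup of $G$ fixes a vector of $V_\om$;

$(2)$ $V_\om|_G$ is unisingular;

$(3)$ some maximal torus of $G$ fixes a vector of $V_\om$;

$(4)$ $0\in\Om^*(\om)$.
\end{theo}

Rotations cannot be omitted. If $q=p^2$ and $\om=\om_1+p((p-2)\om_1+2\om_2)$, then $0$ lies in $\Om(\om^{[1]})$ but not in $\Om(\om)$.

For $q$ even the two problems have different answers. As in \cite{Z20}, let $T^\#$ be the maximal torus that is a product of $n$ cyclic groups of order $q+1$.

\begin{theo}\label{abel}
Let $G=Sp_{2n}(q)$ with $q$ even. The following are equivalent:

$(1)$ every abelian subgroup of $G$ fixes a vector of $V_\om$;

$(2)$ $T^\#$ fixes a vector of $V_\om$;

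$(3)$ $\Om^*(\om)$ contains one of the weights $0$, $(q+1)\om_1$, $(q+1)\om_n$.
\end{theo}

Set $s=\lfloor\log_2(n+1)\rfloor$. Let $S$ be a Singer torus of $G$, which is cyclic of order $q^n+1$. For $q$ even, a second cyclic maximal torus $T^*$ is constructed in Section 2.3.

\begin{theo}\label{uni}
Let $G=Sp_{2n}(q)$ with $q$ even. The following are equivalent:

$(1)$ $V_\om|_G$ is unisingular;

$(2)$ a generator of $S$ and a generator of $T^*$ both have eigenvalue $1$ on $V_\om$;

$(3)$ $\Om^*(\om)$ contains one of the weights $0$, $(q-1)\om_1+\om_2$, $(q-1)\om_n+2\om_s$.
\end{theo}

The case $q=2$ of Theorems \ref{abel} and \ref{uni} amounts to the two theorems of \cite{Z20} mentioned above; see Corollary \ref{spin} and the remark after it.

The next theorem lets one check these conditions directly from the $p$-adic digits of $\om$. Identify weights with vectors in $\ZZ^n$ so that $\om_k=(1,\ldots,1,0,\ldots,0)$ with $k$ ones, and put $\om_0=0$. Expanding the coefficients of a dominant weight $\nu$ in base $p$, we write
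\begin{equation}\label{exp}
\nu=d_1\om_{i_1}+\cdots+d_N\om_{i_N}.
\end{equation}
Here the $d_t$ are powers of $p$, $1\leq i_t\leq n$, each pair $(d_t,i_t)$ occurs fewer than $p$ times, and the pairs are in lexicographically non-increasing order. For a dominant weight $v=(v_1,\ldots,v_n)$ let $R_{d,i}(v)$ be obtained from $v-d\om_k$ by taking absolute values of the coordinates and sorting them in non-increasing order. If $(p,i)=(2,n)$ we take $k=n$. Otherwise $k$ is the greatest of the numbers $i,i-2,i-4,\ldots$ such that $k\leq 1$ or $v_{k-1}+v_k\geq d$.

\begin{theo}\label{greedy}
Let $\nu$ be as in \eqref{exp}. A dominant weight $v$ is a weight of $V_\nu$ if and only if $R_{d_N,i_N}\circ\cdots\circ R_{d_1,i_1}(v)=0$.
\end{theo}

The occurrence of weight $0$ was decided earlier for $p$-restricted $\nu$ (see \cite[Theorem 1.5]{Z20}), and by Baranov and Zalesski \cite{BZ} for modules with two tensor factors. The rule above is modelled on the greedy construction of $(0,1)$-matrices with given row and column sums \cite{Ry}.

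The method applies to two further series. For them the rotations of $\om$ are the weights $\om^{[j]}$ only.

\begin{theo}\label{sl}
Let $G=SL_n(q)$. The following are equivalent:

$(1)$ every abelian subgroup of $G$ fixes a vector of $V_\om$;

$(2)$ $V_\om|_G$ is unisingular;

$(3)$ a Singer cycle of $G$, of order $(q^n-1)/(q-1)$, has eigenvalue $1$ on $V_\om$;

$(4)$ $\Om^*(\om)$ contains $0$ or $(q-1)\om_k+\om_1+\om_{n-1}$ for some $1\leq k<n$.
\end{theo}

For $q$ even $Spin_{2n+1}(q)\cong Sp_{2n}(q)$, so for this series only odd $q$ remain.

\begin{theo}\label{so}
Let $G=Spin_{2n+1}(q)$ with $q$ odd and $n\geq3$. The following are equivalent:

$(1)$ $V_\om|_G$ is unisingular;

$(2)$ some maximal torus of $G$ fixes a vector of $V_\om$;

$(3)$ $\Om^*(\om)$ contains $0$ or $(q-1)\om_n$.

\noindent Every maximal torus fixes a vector if and only if $\Om^*(\om)$ contains $0$ or $(q+1)\om_n$.
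\end{theo}

The roles of $T^\#$ and of the number of Singer factors of a torus were discovered in \cite{Z20}. Weights such as $(q+1)\om_1$, $(q-1)\om_1+\om_2$ and $(q-1)\om_k+\om_1+\om_{n-1}$ appear in the sufficient conditions of \cite{CZ}. The main new ingredient is Proposition \ref{anchor}. We encode a fixed vector of a torus by the sequence of carries in a $p$-adic addition of weights, and shrink this sequence until one of its terms is $0$ or a conjugate of $\om_1$ or $\om_n$. Unitary, even-dimensional orthogonal and exceptional groups are not considered.

\medskip
{\it Notation.} $X$ is the weight lattice, $W$ the Weyl group, $(\ ,\ )$ the standard inner product, and $\al^\vee=2\al/(\al,\al)$ for a root $\al$. The standard basis of $\ZZ^n$ is $\ep_1,\ldots,\ep_n$, and $U=\{\pm\ep_1,\ldots,\pm\ep_n\}$. We put $\|x\|=\sum|x_i|$ and $\|x\|_\infty=\max|x_i|$, and write $x\sq y$ if each $x_i$ lies between $0$ and $y_i$ inclusive. For sets of weights, $A+B=\{a+b:a\in A,\,b\in B\}$ and $dA=\{da:a\in A\}$. For an integer $b\geq0$ we put $[b]=\{-b,-b+2,\ldots,b\}$.

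\section{Preliminaries}

\subsection{Weights of irreducible modules}

Until Section 5 the group $\mathbf G$ is symplectic. So $X=\ZZ^n$, the group $W$ consists of the signed permutations, and the roots are the non-zero vectors $u+v$ with $u,v\in U$. Write $\lam_j=\lam_j'+e_j\om_n$, where $e_j$ is the $\om_n$-coefficient of $\lam_j$ if $p=2$, and $e_j=0$ if $p$ is odd. The following facts are known.

\begin{lemma}\label{known}
$(1)$ If the weights $\mu_j$ are $p$-restricted, then $V_{\sum p^j\mu_j}$ is the tensor product of the $p^j$-th power Frobenius twists of the modules $V_{\mu_j}$.

$(2)$ If $p=2$, then $\Om(\om_n)=W\om_n=\{\pm1\}^n$ and $V_{\lam_j}\cong V_{\lam'_j}\otimes V_{e_j\om_n}$.

$(3)$ Let $\lam=\sum a_i\om_i$ be $p$-restricted, with $a_n=0$ if $p=2$. Then $\Om(\lam)$ is the same as in characteristic $0$. In particular, it is the sum of $a_i$ copies of $\Om(\om_i)$ over all $i$.
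\end{lemma}

For (1) and (2) see \cite{St}. For (3) see \cite{Pr}, \cite[Theorem 15]{Z09} and \cite[Ch.~VIII, \S7]{Bo}, or \cite[Lemma 2.5]{Z20}. Thus, for $\nu$ as in \eqref{exp},
\begin{equation}\label{sum}
\Om(\nu)=d_1\Om(\om_{i_1})+\cdots+d_N\Om(\om_{i_N}).
\end{equation}
Unless $(p,i)=(2,n)$, the set $\Om(\om_i)$ is the union of the orbits $W\om_k$ with $0\leq k\leq i$ and $i-k$ even.

By (1) and (2), if $\nu$ is a rotation of $\om$ then $V_\nu|_G$ is a Galois conjugate of $V_\om|_G$. Hence a subgroup of $G$ fixes a vector of $V_\nu$ if and only if it fixes one of $V_\om$. We use this without further mention.

\subsection{Saturated sets}

Let $d\geq1$ be an integer. Call $\Si\subset X$ \emph{$d$-saturated} if $x-dk\al\in\Si$ whenever $x\in\Si$, $\al$ is a root and $k$ is an integer with $0<dk\leq(x,\al^\vee)$. Such a set is also $d'$-saturated for every multiple $d'$ of $d$. The sets $\Om(\lam)$ in Lemma \ref{known}(3) are $1$-saturated. In particular, they contain $\mu-\al$ whenever they contain $\mu$ and $(\mu,\al)>0$.

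\begin{lemma}\label{sat}
Let $\Si$ be $d$-saturated and let $\Pi$ be $1$-saturated. Then $\Si+d\Pi$ is $d$-saturated, and $\Si+dW\om_n$ is $2d$-saturated. Consequently, $\Om(\nu)$ is $q$-saturated for every rotation $\nu$ of $\om$.
\end{lemma}

\begin{proof}
Let $x\in\Si$, $y\in\Pi$ and $0<dk\leq(x+dy,\al^\vee)$. Put $l=\min\{k,\max\{0,(y,\al^\vee)\}\}$. Then $y-l\al\in\Pi$. If $l<k$ then $l\geq(y,\al^\vee)$, so $(x,\al^\vee)\geq d(k-l)$. In any case $x-d(k-l)\al\in\Si$, which proves the first claim. If instead $y\in W\om_n$ and $k$ is even, then $(y,\al^\vee)\leq2\leq k$. So $y-l\al$ is $y$ or its reflection, and the same argument works. For the last claim, start from $\{0\}$ and add the terms of \eqref{sum} from right to left.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{greedy}}]
The case $N=0$ is trivial. Let $(d,i)=(d_1,i_1)$, and let $\Si$ be the sum of the remaining terms of \eqref{sum}. It is $W$-invariant, and it is $d$-saturated by Lemma \ref{sat} and the choice of ordering. By induction it suffices to show that $v\in\Om(\nu)$ if and only if $v-d\om_k\in\Si$, where $k$ is as in the definition of $R_{d,i}(v)$. The `if' part is clear.

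Let $v-dx\in\Si$ with $x\in\Om(\om_i)$. If $(x,\al^\vee)=-m<0$ for a simple root $\al$, then $(v-dx,\al^\vee)\geq dm$, so we may replace $x$ by its reflection $x+m\al$. Hence we may assume that $x=\om_l$ is dominant. If $(p,i)=(2,n)$, we are done. Otherwise $l-k$ is even. If $l<k$ then $v_{l+1}+v_{l+2}\geq d$, and the root $\ep_{l+1}+\ep_{l+2}$ allows us to replace $l$ by $l+2$. If $l>k$ then $2d-v_{l-1}-v_l>d$, and the root $-\ep_{l-1}-\ep_l$ allows us to replace $l$ by $l-2$. So we reach $l=k$.
\end{proof}

\subsection{Maximal tori and abelian subgroups}

For $w\in W$ let $T_w$ be the subgroup of the diagonal torus of $\mathbf G$ on which all the weights $qwx-x$ $(x\in X)$ are trivial. No other weight is trivial on $T_w$. Up to conjugacy in $\mathbf G$, the groups $T_w$ are the maximal tori of $G$ \cite[\S\S3.2, 3.3]{Ca}. So $T_w$ fixes a vector of $V_\nu$ if and only if $\Om(\nu)$ meets $(qw-1)X$.

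The cycles of $w$ divide the coordinates into \emph{blocks}, which are positive or negative according to the sign of the cycle. We have $T_w=T_1\times\cdots\times T_k$, with one factor for each block. After conjugation, the factor of a block of length $m$ consists of the tuples $(z,z^q,\ldots,z^{q^{m-1}})$, where $z^{q^m-1}=1$ for a positive block and $z^{q^m+1}=1$ for a negative one. A weight with coordinates $x_1,\ldots,x_m$ in this block restricts to the character
\begin{equation}\label{char}
z\mapsto z^{x_1+qx_2+\cdots+q^{m-1}x_m}.
\end{equation}
The split torus corresponds to $w=1$, the torus $T^\#$ to $w=-1$, and $S$ to a negative $n$-cycle.

Let $q$ be even. If a prime divides $q^a+1$, then the $2$-part of the order of $q$ modulo this prime is twice that of $a$. If $h$ is the $2$-part of $a$, then $q^h+1$ divides $q^a+1$. So $q^a+1$ and $q^b+1$ are coprime exactly when $a$ and $b$ have different $2$-parts. Note that $s$ is the greatest integer with $1+2+\cdots+2^{s-1}\leq n$. Let $n_0$ be the greatest odd integer not exceeding $n$. Define $T^*$ to be the torus with $s$ negative blocks, of lengths $2^i$ $(1\leq i<s)$ and $n_0-2^s+2$, together with a positive block of length $1$ if $n$ is even. Its factors have pairwise coprime orders, so $T^*$ is cyclic.

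An abelian subgroup of $G$ fixes a vector if and only if its $p'$-part $A$ does. The centralizer of $A$ in $\mathbf G$ is a product of general linear and symplectic groups, so $A$ lies in a maximal torus of $G$. Therefore all abelian subgroups fix vectors if and only if all maximal tori do. Likewise, unisingularity need only be tested on elements of maximal tori.

\begin{lemma}\label{tori}
$(1)$ If some maximal torus fixes a vector of $V_\om$, then so does the split torus.

$(2)$ If $T^\#$ fixes a vector of $V_\om$, then so does every maximal torus.
\end{lemma}

\begin{proof}
Let $c$ be dominant, $x\in Wc$ and $qx-c\in\Om(\om)$. If $(x,\al^\vee)=-m<0$ for a simple root $\al$, then $(qx-c,-\al^\vee)\geq qm$. By Lemma \ref{sat} we may replace $x$ by its reflection $x+m\al$. Such steps lead from any $x$ to $c$, which gives (1). They lead from $-c$ to any element of $Wc$, which gives (2).
\end{proof}

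\section{Fixed vectors of maximal tori}

Let $w\in W$. A \emph{$w$-sequence} is a family of weights $c_j,y_j$ $(j\in\ZZ)$ with $c_{j+f}=wc_j$ and $y_{j+f}=wy_j$. Whenever we alter a term, we alter its translates so as to keep these relations. A $w$-sequence is a \emph{$w$-chain} if, for all $j$,
$$y_j-c_j\in\Om(\lam'_j)\qquad\text{and}\qquad pc_{j+1}-y_j\in e_jW\om_n.$$
In particular, $pc_{j+1}-c_j\in\Om(\lam_j)$ in a chain.

\begin{lemma}\label{chain}
$T_w$ fixes a vector of $V_\om$ if and only if a $w$-chain exists. In a $w$-chain, $qwc_j-c_j\in\Om(\om^{[j]})$ for all $j$, and $qwy_j-y_j\in\Om(\hat\om^{[j]})$ if $e_j=1$.
\end{lemma}

\begin{proof}
Given a chain, put $\mu_j=y_j-c_j$ and $\si_j=pc_{j+1}-y_j$. Then
$$qwc_j-c_j=\sum_{i=0}^{f-1}p^i(\mu_{j+i}+\si_{j+i}),\qquad qwy_j-y_j=(qwc_j-c_j)-\mu_j+q\mu_{j+f}.$$
This gives the second statement and the `if' part. Conversely, let $qwc-c=\sum_{j=0}^{f-1}p^j(\mu_j+\si_j)$ with $\mu_j\in\Om(\lam_j')$ and $\si_j\in e_jW\om_n$. Put $c_f=wc$, and define $y_j=pc_{j+1}-\si_j$ and $c_j=y_j-\mu_j$ for $j=f-1,\ldots,0$. Then $c_0=c$, so these terms extend to a $w$-chain.
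\end{proof}

\begin{lemma}\label{track}
Let $w$ permute a finite set, let $L\geq1$, and let $M_t$ $(t\in\ZZ)$ be non-empty subsets with $M_{t+L}=wM_t$. Suppose that the $M_t$ are not all equal, or that $w$ fixes a point of $M_0$. Then one can choose $u_t\in M_t$ so that $u_{t+L}=wu_t$, and $u_t=u_{t+1}$ whenever both $u_t$ and $u_{t+1}$ lie in $M_t\cap M_{t+1}$.
\end{lemma}

\begin{proof}
If all $M_t$ are equal, take every $u_t$ to be the fixed point. Otherwise, as $|M_t|$ is periodic, there are an index $a$ and an element $u_a\in M_a\setminus M_{a-1}$. For $a<t<a+L$ take $u_t=u_{t-1}$ if this lies in $M_t$, and any element of $M_t$ if not. Extend by $u_{t+L}=wu_t$. The condition holds at $t=a+L-1$ because $u_{a+L}\notin M_{a+L-1}$.
\end{proof}

\begin{propo}\label{anchor}
Suppose that all positive cycles of $w$ have length $1$, and that $T_w$ fixes a vector of $V_\om$. Then there are a $w$-chain and an index $j$ for which one of the following holds:

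{\rm(a)} $c_j=0$;

{\rm(b)} $p=2$ and $c_j\in W\om_1$;

{\rm(c)} $p=2$, $e_j=1$ and $y_j\in W\om_n$.
\end{propo}

\begin{proof}
Call a $w$-sequence \emph{loose} if, for all $j$,

\smallskip
(L1) $y_j-c_j\in\Om(\lam_j')$;

(L2) $(y_j,x)\geq p(c_{j+1},x)-e_j$ for every $x\in U$ with $(c_{j+1},x)>0$, and $y_j$ has no zero coordinate if $e_j=1$;

(L3) $\|y_j\|\equiv p\|c_{j+1}\|+e_jn\pmod2$.

\smallskip\noindent
Every chain is loose. So we can choose a loose $w$-sequence for which $\sum_{j=0}^{f-1}(\|c_j\|+\|y_j\|)$ is minimal. Note that (L2) survives if $c_{j+1}$ is replaced by a weight $c\sq c_{j+1}$.

\smallskip
\emph{Step 1. The minimal sequence is a chain.}
Fix $j$. If $e_j=0$, put $y^0=pc_{j+1}$. If $e_j=1$, let the $i$-th coordinate of $y^0$ have the sign of $(y_j,\ep_i)$ and absolute value $\max\{2|(c_{j+1},\ep_i)|-1,1\}$. By (L2) we have $y^0\sq y_j$ and $pc_{j+1}-y^0\in e_jW\om_n$. Moreover, any $y$ with $y^0\sq y\sq y_j$ satisfies (L2) in place of $y_j$.

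Suppose that $y_j\neq y^0$. By (L3), $\|y_j\|-\|y^0\|$ is even. So there is a root $\beta=u+v$, with $u,v\in U$ possibly equal, such that $y^0\sq y_j-\beta\sq y_j$. Put $\mu=y_j-c_j$. We replace $y_j$ by $y_j-\beta$ and treat $c_j$ as follows.

If $(\mu,\beta)>0$, keep $c_j$. Then $\mu$ becomes $\mu-\beta\in\Om(\lam'_j)$.

If $(\mu,u)\leq0$ and $(\mu,v)\leq0$, then $c_j-\beta\sq c_j$. Replace $c_j$ by $c_j-\beta$, leaving $\mu$ unchanged.

In the remaining case we may assume that $(\mu,v)>0>(\mu,u)$. Then $(c_j,u)>(y_j,u)\geq1$, so $c_j-2u\sq c_j$. Replace $c_j$ by $c_j-2u$. Then $\mu$ becomes $\mu-(v-u)$, which lies in $\Om(\lam_j')$ as $(\mu,v-u)>0$.

In each case we get a smaller loose sequence, a contradiction. So $y_j=y^0$.

\smallskip
\emph{Step 2. Let a $w$-sequence satisfy {\rm(L1)} and {\rm(L2)}, with $c_j\neq0$ and $\|y_j\|>e_jn$ for all $j$. Then there is a $w$-sequence satisfying {\rm(L1)} and {\rm(L2)} in which each $\|c_j\|$ and each $\|y_j\|$ is smaller by exactly $1$.}

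For $z\neq0$ put $M(z)=\{u\in U:(z,u)=\|z\|_\infty\}$. Consider the sequence of sets
$$\ldots,\ M(c_j),\ M(y_j),\ M(c_{j+1}),\ \ldots$$
If these are all equal, their common value is a $w$-invariant set containing no pair $\pm u$. Its elements then belong to positive cycles, so they are fixed by $w$. Hence Lemma \ref{track} applies with $L=2f$. From each term of the $w$-sequence subtract the element of $U$ supplied by that lemma. This lowers each norm by $1$.

To check (L1), let $u,v$ be the elements chosen for $c_j,y_j$. Then $\mu=y_j-c_j$ becomes $\mu-(v-u)$. If $u\neq v$, then $v-u$ is a root and
$$(\mu,v-u)=(y_j,v-u)+(c_j,u-v).$$
Both summands are non-negative. If both vanished, $u$ and $v$ would lie in $M(c_j)\cap M(y_j)$, which is excluded. So $\mu-(v-u)\in\Om(\lam'_j)$.

To check (L2), write $c=c_{j+1}$, $y=y_j$, $e=e_j$, and now let $u,v$ be the elements chosen for $c,y$. If $e=1$ then $\|y\|_\infty\geq2$, so $y-v$ has no zero coordinate. Let $x\in U$ and $(c-u,x)>0$. Then $(c,x)\geq(c-u,x)$, so the required inequality follows from the old one unless $x=v\neq u$. In that case
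$$(y,v)\geq(y,u)\geq p(c,u)-e\geq p(c,v)-e.$$
Equality throughout would put $u$ and $v$ in $M(y)\cap M(c)$. So $(y,v)-1\geq p(c,v)-e$, as required.

\smallskip
\emph{Step 3.} Let $p$ be odd. Then Step 2 preserves (L3), so it cannot apply to the minimal chain. As $y_j=pc_{j+1}$, we get (a).

Let $p=2$. Two applications of Step 2 preserve (L3). So in the minimal chain $\|c_j\|\leq1$ or $\|y_j\|\leq e_jn+1$ for some $j$. The first inequality gives (a) or (b). The second gives $c_{j+1}=0$ if $e_j=0$. If $e_j=1$ it gives (c), since all coordinates of $y_j$ are odd.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{odd}}]
The implications $(4)\Rightarrow(1)\Rightarrow(2)$ follow from Section 2.3, and $(2)\Rightarrow(3)$ holds because $S$ is cyclic. Assume (3). By Lemma \ref{tori}(1), Proposition \ref{anchor} applies to $w=1$. It gives a chain with $c_j=0$, and then $0\in\Om(\om^{[j]})$ by Lemma \ref{chain}.
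\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{abel}}]
By Lemma \ref{tori}(2), conditions (1) and (2) are equivalent. The weights in (3) are trivial on $T^\#$, so (3) implies (2). The converse follows from Proposition \ref{anchor} and Lemma \ref{chain} with $w=-1$.
\end{proof}

\section{Semisimple elements in characteristic 2}

We begin with a lemma valid for every prime power $q$.

\begin{lemma}\label{signs}
Let $b_1\leq\cdots\leq b_m$ be positive divisors of $q$, and let $I$ be the set of all sums $\pm b_1\pm\cdots\pm b_m$. If $I$ contains exactly one of $q-1$ and $q+1$, then $I=[q-1]$.
\end{lemma}

\begin{proof}
Put $B_k=b_1+\cdots+b_k$ and $B_0=0$. If $b_{k+1}\leq B_k+1$ for all $k<m$, then $I=[B_m]$ by induction, and the claim follows. Suppose that $b=b_{k+1}>B_k+1$ for some $k$, and let $q+\eta\in I$ with $\eta=\pm1$. Write $q+\eta=x+y$, where $x$ is the contribution of the first $k$ terms. As $b$ divides $q$ and $y$, it divides $x-\eta$. But $|x-\eta|<b$, so $x=\eta$. Then $q-\eta=-x+y\in I$, a contradiction.
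\end{proof}

In the rest of this section $q$ is even and $\nu$ is a rotation of $\om$. Let $\mu=\sum d_tx_t\in\Om(\nu)$ with $x_t\in\Om(\om_{i_t})$, as in \eqref{sum}. Let $I_i$ be the set of all sums $\sum_t\pm d_t(x_t,\ep_i)$. We may change the sign of any coordinate of any $x_t$, so
\begin{equation}\label{box}
\mu\in I_1\times\cdots\times I_n\subseteq\Om(\nu).
\end{equation}
All $d_t$ divide $q$, so Lemma \ref{signs} applies to each $I_i$.

\begin{propo}\label{sufA}
If $(q-1)\om_1+\om_2\in\Om(\nu)$, then $V_\nu|_G$ is unisingular.
\end{propo}

\begin{proof}
The given weight is $q\ep_1+\ep_2$. By Lemma \ref{sat} we may subtract $q(\ep_1+\ep_2)$ from it, so $(q-1)\ep_1$ is also a weight. If $w\neq-1$, then $wu\neq-u$ for some $u\in U$, and $qwu-u$ is conjugate to one of these two weights. Hence $T_w$ fixes a vector.

Suppose that $g=(g_1,\ldots,g_n)\in T^\#$ does not have eigenvalue $1$. Apply \eqref{box} to $\mu=(q-1)\ep_1=\sum d_tx_t$. As $(q+1)\ep_1$ is not a weight, $I_1=[q-1]$. This set represents all non-zero residues modulo $q+1$. Since $a\ep_i$ is a weight for all $a\in[q-1]$ and all $i$, every $g_i$ has order $q+1$.

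We claim that, keeping the first coordinates of the $x_t$ but not necessarily their sum, we can arrange that some $x_t\notin\ZZ\ep_1$. Suppose that all $x_t$ lie in $\ZZ\ep_1$. If all $i_t=1$, then $\sum d_t=\max I_1=q-1$, whereas $V_\nu$ has a weight with a coordinate $q$. So some $i_t\geq2$. As $x_t\in\ZZ\ep_1$, we have $i_t<n$. Hence $n\geq3$, and $x_t$ can be replaced by $x_t+\ep_2+\ep_3\in\Om(\om_{i_t})$. This proves the claim.

Let $\xi$ be the new sum $\sum d_tx_t$ with its first coordinate replaced by $0$. Changing the sign of a non-zero coordinate $(x_t,\ep_i)$ with $i>1$ multiplies $\xi(g)$ by $g_i^{\pm2d_t}\neq1$. So we may assume that $\xi(g)\neq1$. Then $\xi(g)=g_1^{-a}$ for some $a\in I_1$, and the weight $a\ep_1+\xi$ takes the value $1$ at $g$. This is a contradiction.
\end{proof}

\begin{propo}\label{sufB}
If $(q-1)\om_n+2\om_s\in\Om(\nu)$, then $V_\nu|_G$ is unisingular.
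\end{propo}

\begin{proof}
Apply \eqref{box} to this weight, and let $r$ be the number of sets $I_i$ containing both $q-1$ and $q+1$. By Lemma \ref{signs}, $r\geq s$ and the other sets equal $[q-1]$. By $W$-invariance we obtain:

\smallskip
$(*)$ every vector with some $r$ coordinates in $\{\pm(q-1),\pm(q+1)\}$ and the other coordinates in $[q-1]$ is a weight of $V_\nu$.

\smallskip
Let $g=(g_1,\ldots,g_k)\in T_1\times\cdots\times T_k$. We build, block by block, a weight with value $1$ at $g$. On a positive block we use $(q-1,\ldots,q-1)$, which gives the trivial character. On a negative block of length $m$, formula \eqref{char} provides three options.

(i) The vector $(q+1,q-1,\ldots,q-1)$ gives the trivial character.

(ii) Vectors with coordinates in $[q-1]$ give all exponents in $[q^m-1]$, that is, exactly the non-trivial characters.

(iii) Let $h$ be the $2$-part of $m$. A suitable vector with coordinates $\pm(q-1)$ gives the exponent
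$$(q^h-1)(1-q^h+q^{2h}-\cdots+q^{m-h})=(q^h-1)\,\frac{q^m+1}{q^h+1},$$
and hence a character of order $q^h+1$.

If there are at most $r$ negative blocks, use (i) on all of them. Otherwise we choose a set $J$ of exactly $r$ negative blocks, and use (i) or (iii) on $J$ and (ii) on the other negative blocks. Either way the result is a weight by $(*)$.

Let $E$ be the set of negative blocks for which $g_i$ generates $T_i$. On a negative block outside $E$, some non-trivial character takes the value $1$ at $g_i$. So if $|E|\leq r$ we take $J\supseteq E$, use (i) on $J$, and are done.

Let $|E|>r$. Divide $E$ into classes according to the $2$-part $h$ of the length. There are at most $s\leq r$ classes, so we can choose $J\subset E$ meeting every class. It suffices to make the product of the values over each class equal to $1$. Suppose a class has $l$ blocks outside $J$. By (ii), each of these can contribute any non-trivial $(q^h+1)$-th root of unity. If $l\neq1$, then $1$ is a product of $l$ such roots, and we use (i) on the rest of the class. If $l=1$, use (iii) on one block of the class in $J$. This contributes a non-trivial $(q^h+1)$-th root of unity, which we cancel on the block outside $J$. On the rest of the class use (i).
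\end{proof}

For the converse we need to combine chains that belong to different tori.

\begin{lemma}\label{glue}
Let $(c_i,y_i)$ be a $w$-chain with $c_j\in W\om_1$, and let $(c_i',y_i')$ be a $w'$-chain with $e_k=1$ and $y'_k\in W\om_n$. Then $(q-1)\om_n+2\om_r\in\Om(\hat\om^{[k]})$ for some $r\geq n-1$.
\end{lemma}

\begin{proof}
We may assume that $k<j\leq k+f$. Put $d=2^{j-k}$, $d'=q/d$ and
$$\Si=W\om_n+\sum_{k<i<j}2^{i-k}\Om(\lam_i),\qquad \Si'=\sum_{j\leq i<k+f}2^{i-j}\Om(\lam_i)+d'\Om(\lam'_k).$$
Then $\Om(\hat\om^{[k]})=\Si+d\Si'$. Both sets are $W$-invariant, $\Si$ is $d$-saturated and $\Si'$ is $d'$-saturated. The two chains give $dc_j'-y_k'\in\Si$ and $d'y_{k+f}-c_j\in\Si'$.

Both $\|c_j\|$ and $\|c'_j\|$ are congruent to $\|\lam_j\|$ modulo $2$, so $\|c_j'\|$ is odd. Suppose that $dx-y'_k\in\Si$ and $\|x\|>1$. There is a root $\al$ with $(x,\al^\vee)\geq2$ and $\|x-\al\|=\|x\|-2$. As $(dx-y_k',\al^\vee)\geq2d-2\geq d$, we may replace $x$ by $x-\al$. Starting from $x=c_j'$ and using $W$, we find $\si\in W\om_n$ with $d\ep_1-\si\in\Si$.

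All coordinates of $y_{k+f}$ are odd. Suppose that $d'y-c_j\in\Si'$ and $(y,u)\geq3$ for some $u\in U$. Then $(d'y-c_j,u)\geq d'$, so the root $2u$ allows us to replace $y$ by $y-2u$. In this way we find $\si'\in W\om_n$ with $d'\si'-\ep_1\in\Si'$.

Changing signs, we may assume that $\si$ and $\si'$ differ in each of the last $n-1$ coordinates. Then $q\si'-\si\in\Si+d\Si'$ is conjugate to a weight of the required form.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{uni}}]
Propositions \ref{sufA} and \ref{sufB} give $(3)\Rightarrow(1)$, and $(1)\Rightarrow(2)$ is trivial. Suppose that (2) holds and (3) fails.

By Lemma \ref{sat}, from a weight $(q+1)\ep_1$ one may subtract $q(\ep_1-\ep_2)$, and in any weight one may replace a coordinate $q+1$ by $1-q$. So $\Om^*(\om)$ contains none of
$$0,\qquad q\ep_1+\ep_2,\qquad (q+1)\ep_1,\qquad (q-1)\om_n+2\om_r\quad(s\leq r\leq n).$$
Proposition \ref{anchor} applies to both $S$ and $T^*$. By Lemma \ref{chain}, case (a) does not occur, and case (b) requires $wc_j=c_j$. So the chain for $S$ is as in (c).

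In case (c), the vectors $y_j$ and $wy_j$ differ in at least one coordinate of every negative block. So $qwy_j-y_j$ is conjugate to $(q-1)\om_n+2\om_r$, where $r$ is at least the number of negative blocks. As $T^*$ has $s$ negative blocks, its chain must be as in (b). Now Lemma \ref{glue} gives a contradiction, since $n-1\geq s$.
\end{proof}

For an important family of highest weights the criteria reduce to single inequalities.

\begin{corol}\label{spin}
Suppose that the $\om_n$-coefficient of $\om$ is $q-1$. Write $\lam_j'=\sum_{i<n}a_{ij}\om_i$ and $D=\sum_{j=0}^{f-1}\sum_{i<n}ia_{ij}$. Then every abelian subgroup of $G$ fixes a vector of $V_\om$ if and only if $D\geq n$, and $V_\om|_G$ is unisingular if and only if $D\geq\lfloor\log_2(n+1)\rfloor$.
\end{corol}

\begin{proof}
We have $V_\om=V_{\om'}\otimes V_{(q-1)\om_n}$ with $\om'=\sum p^j\lam_j'$. The weights of the second factor form the set $[q-1]^n$. Let $T$ be a maximal torus with $m$ negative blocks. By \eqref{char}, these weights give exactly the characters of $T$ that are non-trivial on every negative block. So $T$ fixes a vector if and only if $V_{\om'}$ has a weight that is non-trivial on every negative block.

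A weight of $V_{\om'}$ has at most $D$ non-zero coordinates, so this requires $D\geq m$. If $D\geq m$, apply \eqref{sum} to $\om'$ and choose $x_t\in W\om_{i_t}$ whose supports together meet every negative block. On each negative block where $\sum d_tx_t$ is trivial, change the sign of one non-zero coordinate of one $x_t$. This changes the exponent in \eqref{char} by a power of $2$, and gives a weight as required. Now apply condition (2) of Theorems \ref{abel} and \ref{uni}.
\end{proof}

Remark. Let $q=2$ and $\om=\sum a_i\om_i$. By Section 2.3, the Singer height ${\rm Si}(n)$ of \cite{Z20} equals $\lfloor\log_2(n+1)\rfloor$; in particular ${\rm Si}(12)=3$, not $4$ as listed there. So for $a_n=1$ the corollary gives the conditions $\sum ia_i\geq2n$ and $\sum ia_i\geq n+{\rm Si}(n)$ of \cite{Z20}. For $a_n=0$ our criteria say that $0$ or $3\om_1$, respectively $0$ or $\om_1+\om_2$, is a weight of $V_\om$. This agrees with \cite[Theorems 3.7 and 1.3]{Z20}. (The parity condition in \cite[Theorem 1.1(1)]{Z20} should refer to $\sum ia_i$, as it does in Theorem 3.7 there.)

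\section{Applications to other classical groups}

Let $\mathbf G$ be $SL_n(F)$, or $Spin_{2n+1}(F)$ with $p$ odd, and put $e_j=0$ and $\lam'_j=\lam_j$. By \cite{Pr}, the sets $\Om(\lam_j)$ are the same as in characteristic $0$, so they are $1$-saturated. As in Lemma \ref{sat}, the sets $\Om(\om^{[j]})$ are $q$-saturated. The definition of $T_w$ and Lemma \ref{chain} carry over unchanged, and so does Lemma \ref{tori} for the spin groups.

\subsection{Special linear groups}

Here $X=\ZZ^n/\ZZ(1,\ldots,1)$, with the $W$-invariant inner product for which the roots $\ep_a-\ep_b$ have squared length $2$. For $K\subseteq\{1,\ldots,n\}$ put $\ep_K=\sum_{a\in K}\ep_a$.

\begin{lemma}\label{anchorA}
Let $w$ be an $n$-cycle, and suppose that $T_w$ fixes a vector of $V_\om$. Then some $w$-chain has a term $c_j=\ep_K$ with $|K|<n$.
\end{lemma}

\begin{proof}
Write $x\rightsquigarrow x'$ if $x'$ is obtained from $x$ by a possibly empty series of steps $z\mapsto z-\beta$, where $\beta$ is a root with $(z,\beta)\geq2$. Each step decreases the length. If $(c,\beta)\geq2$, then $pc\rightsquigarrow pc-\beta\rightsquigarrow p(c-\beta)$. Among the $w$-sequences with $y_j-c_j\in\Om(\lam_j)$ and $y_j\rightsquigarrow pc_{j+1}$ for all $j$, choose one with minimal sum of squared lengths over a period.

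Suppose that $y_j\neq pc_{j+1}$, and let $y_j\mapsto y_j-\beta$ be the first step. Replace $y_j$ by $y_j-\beta$. If $(y_j-c_j,\beta)>0$, keep $c_j$. Otherwise $(c_j,\beta)\geq2$, and we replace $c_j$ by $c_j-\beta$. Both cases contradict minimality, so the sequence is a chain.

Suppose that in every $c_j$ the greatest and least coordinates differ by at least $2$. No non-empty proper subset of $\{1,\ldots,n\}$ is $w$-invariant. So Lemma \ref{track} supplies positions $a_j$ of greatest coordinates of the $c_j$, and likewise positions $b_j$ of least coordinates. Put $\beta_j=\ep_{a_j}-\ep_{b_j}$. For a fixed $j$ put
$$\mu=pc_{j+1}-c_j,\qquad\al=\ep_{a_{j+1}}-\ep_{a_j},\qquad\al'=\ep_{b_j}-\ep_{b_{j+1}}.$$
For $\gamma\in\{\al,\al'\}$ we have $(c_{j+1},\gamma)\geq0\geq(c_j,\gamma)$. By Lemma \ref{track}, either $\gamma=0$ or $(\mu,\gamma)>0$. Hence $\mu-\al-\al'\in\Om(\lam_j)$ if $(\al,\al')\leq0$. If $(\al,\al')>0$, then $a_{j+1}=b_j$ or $a_j=b_{j+1}$. So one of $\al,\al'$ equals $\beta_{j+1}$, and its product with $\mu$ is at least $2p\geq4$. Subtracting this root last, we again get $\mu-\al-\al'\in\Om(\lam_j)$.

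As $\al+\al'=\beta_{j+1}-\beta_j$, the sequence $(c_j-\beta_j,\ y_j-\beta_{j+1})$ contradicts minimality. So the coordinates of some $c_j$ differ by at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{sl}}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are trivial. Let $\nu$ be a rotation of $\om$, and suppose that $q\ep_L-\ep_K\in\Om(\nu)$, where $|L|=|K|=k$ and $L\neq K$. By $q$-saturation we may subtract $q(\ep_a-\ep_b)$ with $a\in L\setminus K$ and $b\in K\setminus L$. This lowers $|L\setminus K|$ by $1$. The weights $q\ep_L-\ep_K$ with $|L\setminus K|=1$ form the $W$-orbit of $(q-1)\om_k+\om_1+\om_{n-1}$.

Assume (3). By Lemmas \ref{anchorA} and \ref{chain}, $q\ep_{wK}-\ep_K\in\Om^*(\om)$ for an $n$-cycle $w$ and a proper subset $K$. Either $K$ is empty or $wK\neq K$, and (4) follows.

Assume (4), say with the second weight, and let $w\in W$ be arbitrary. Take $K$ of size $k$ to consist of whole cycles of $w$ and an arc of one further cycle. Then $|wK\setminus K|\leq1$, so $q\ep_{wK}-\ep_K\in\Om^*(\om)$, and $T_w$ fixes a vector. The centralizer in $\mathbf G$ of an abelian $p'$-subgroup of $G$ is a Levi subgroup, so every such subgroup lies in a maximal torus of $G$. This gives (1).
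\end{proof}

\subsection{Spin groups of odd dimension}

Here $q$ is odd, $\om_n=(\frac12,\ldots,\frac12)$ and $X=\ZZ^n\cup(\om_n+\ZZ^n)$. The roots are $\pm\ep_i$ and $\pm\ep_i\pm\ep_j$ with $i\neq j$. The image of $T_w$ in $SO_{2n+1}(F)$ lies in the product $T_1\times\cdots\times T_k$ described in Section 2.3. Let $\chi_i$ be the character of order $2$ of $T_i$. The weight $(qw-1)\om_n\in\ZZ^n$ restricts to $\chi_1\cdots\chi_k$, so this product is trivial on the image of $T_w$.

\begin{lemma}\label{anchorB}
Let $w=\pm1$, and suppose that $T_w$ fixes a vector of $V_\om$. Then some $w$-chain has a term $c_j\in\{0\}\cup W\om_n$.
\end{lemma}

\begin{proof}
We follow the proof of Proposition \ref{anchor}, with (L3) replaced by the condition $y_j-pc_{j+1}\in\ZZ^n$.

In Step 1, if $y_j\neq pc_{j+1}$, there is a root $u\in U$ with $pc_{j+1}\sq y_j-u\sq y_j$. Replace $y_j$ by $y_j-u$. Keep $c_j$ if $(y_j-c_j,u)>0$, and otherwise replace it by $c_j-u\sq c_j$. So a minimal loose sequence is a chain.

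Suppose that $\|c_j\|_\infty\geq1$ for all $j$. Then Step 2 applies and preserves the new (L3). In the verification of (L2), a strict inequality again improves by $1$, because of the new (L3). In the verification of (L1), the vector $v-u$ fails to be a root when $v=-u$. But then $(\mu,v)\geq2$, so $\mu-2v\in\Om(\lam_j)$ all the same. This contradicts minimality, so $\|c_j\|_\infty<1$ for some $j$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{so}}]
The last assertion and $(2)\Rightarrow(3)$ follow from Lemmas \ref{tori}, \ref{chain} and \ref{anchorB}. If (1) holds then the centre of $G$ acts trivially. For a negative $n$-cycle $w$ the torus $T_w$ is cyclic modulo the centre, whence (2).

It remains to prove (1) when $\mu=(q-1)\om_n\in\Om(\nu)$ and $0\notin\Om(\nu)$ for a rotation $\nu$. All weights of $V_\nu$ then lie in $\ZZ^n$. Write $\mu=\sum_{j<f}p^j\mu_j$, where the $\mu_j$ are weights of the $p$-restricted tensor factors. For a root $\al$, move each $\mu_j$ along the $\al$-string joining it to its reflection. The products with $\al^\vee$ of the resulting weights of $V_\nu$ fill the set
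$$I_\al=\sum_jp^j\big[\,|(\mu_j,\al^\vee)|\,\big],$$
to which Lemma \ref{signs} applies. Moves along mutually orthogonal roots are independent.

Let $r$ be the number of $i$ such that $I_{\ep_i}$ contains both $q-1$ and $q+1$. Suppose that $r\leq1$. We may assume that $I_{\ep_i}=[q-1]\ni0$ for all $i\geq3$. As $0$ is not a weight, $I_{\ep_1+\ep_2}\neq[q-1]$. Hence $q+1\in I_{\ep_1+\ep_2}$, that is, $\mu+\ep_1+\ep_2$ is a weight. Decomposing this weight in place of $\mu$, we get $r\geq2$ by Lemma \ref{signs}. Put $a=(q-1)/2$. In all cases there is $r\geq2$ such that every integer vector with some $r$ coordinates in $\{\pm a,\pm(a+1)\}$, and the others of absolute value at most $a$, is a weight of $V_\nu$.

Let $(g_1,\ldots,g_k)$ be the image of $g\in T_w$. The character $\chi_i$ is given by $(a,\ldots,a)$ on a positive block and by $(a+1,a,\ldots,a)$ on a negative one. So $\prod_{i\in J}\chi_i(g_i)$ is an eigenvalue of $g$ whenever the set $J$ contains at most $r$ negative blocks and has total length at least $r$. If $k\leq r$, the set of all blocks gives eigenvalue $1$.

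Let $k>r$. Some $J$ of size $r$ gives eigenvalue $1$, unless $r$ is odd and $\chi_i(g_i)=-1$ for all $i$. Assume the latter. If some block has length greater than $1$, take $J$ of size $r-1$ containing it. If some block is positive, take $J$ of size $r+1$ containing it.

We are left with $w=-1$, $n>r$ and $g_i^{a+1}=-1$ for all $i$. Give $r-1$ of the last $n-2$ coordinates the value $a+1$, and the rest of them the value $0$. They contribute $1$. It suffices to find $x,y$ with $g_1^xg_2^y=1$, one of them in $\{a,a+1\}$ and the other of absolute value at most $a$. If the order of $g_2$, which is even, is less than $q+1$, take $x=a+1$ and let $y$ be half this order. Argue symmetrically for $g_1$. If both orders equal $q+1$, then $g_1^a\neq-1$, so $g_1^a=g_2^{-y}$ with $|y|\leq a$.
\end{proof}

\end{document}
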